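\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\exh}{\operatorname{ex}_{\mathrm{hom}}}

\title{On the topological Tur\'an numbers of collapsible $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\exh(n,X)$ be the largest number of triples in an $n$-vertex $3$-uniform hypergraph with no homeomorphic copy of the $2$-complex $X$. If $X$ collapses to a graph, then $\exh(n,X)\le n^{2+o(1)}$, and the direct analogue of Mader's subdivision theorem would be the bound $O(n^2)$. We show that this analogue is false, and that no fixed power of $\log n$ repairs it. For $m\ge2$, the collapsible complex $W_m$ formed by a disc with $m$ concentric walls satisfies
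\[
\exh(n,W_m)=n^2(\log n)^{\Theta(m)}.
\]
We also prove that a polylogarithmic factor, with exponent depending on $X$, suffices for every $X$ that collapses to a graph. The lower bound combines graphs of large girth with the lines of an affine plane.
\end{abstract}

\section{Introduction}

A basic theorem of Mader~\cite{Mader} says that, for every graph $F$, an $n$-vertex graph with no subdivision of $F$ has $O(n)$ edges. Subdivisions of $F$ are homeomorphic to $F$, and Linial~\cite{Linial} proposed studying the same extremal question in higher dimensions.

A \emph{$3$-graph} is a finite family of $3$-element sets, called \emph{triples}. We identify it with the $2$-dimensional simplicial complex that it generates. A \emph{homeomorph} of a $3$-graph $X$ is any $3$-graph whose underlying topological space is homeomorphic to that of $X$. The \emph{topological Tur\'an number} $\exh(n,X)$ is the maximum number of triples in an $n$-vertex $3$-graph that contains no homeomorph of $X$.

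For closed surfaces the order of magnitude is known. Brown, Erd\H{o}s and S\'os~\cite{BES} proved that it is $n^{5/2}$ for the sphere. The same answer was obtained for all closed orientable surfaces by Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ}, and for the non-orientable ones by Sankar~\cite{Sankar}. Keevash, Long, Narayanan and Scott~\cite{KLNS} showed that $\exh(n,X)=O(n^{14/5})$ for every $X$.

Far fewer triples are needed when $X$ can be dismantled from its boundary. An \emph{elementary collapse} removes a triple together with a pair that lies in no other triple, and $X$ \emph{collapses to a graph} if all its triples can be removed in this way. If the remaining graph is a tree, then $X$ is \emph{collapsible}. Tomon~\cite{Tomon} proved that $n^{2+\alpha}$ triples force small triangulations of the cylinder and of the M\"obius strip, for each fixed $\alpha>0$ and large $n$. The recent preprint~\cite{Cores} works at the same density and embeds complexes by reversing a sequence of collapses, which gives $\exh(n,X)\le n^{2+o(1)}$ whenever $X$ collapses to a graph.

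This leaves the question of whether Mader's theorem has an exact counterpart for these complexes: is $\exh(n,X)=O(n^2)$ whenever $X$ collapses to a graph? We know of no earlier superquadratic lower bound for such an $X$. We answer the question in the negative. For $m\ge1$, define
\[
W_m=\bigl\{(x,0):x\in\mathbb R^2,\ |x|\le m+1\bigr\}\ \cup\ \bigcup_{j=1}^m\bigl\{(x,s):|x|=j,\ 0\le s\le1\bigr\}\subseteq\mathbb R^3 .
\]
Thus $W_m$ is a circular floor carrying $m$ concentric walls. It has a collapsible triangulation with $12m+1$ triples, given in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
c\,n^2\left(\frac{\log n}{\log\log n}\right)^{\lfloor m/2\rfloor/2}\le\exh(n,W_m)\le C\,n^2(\log n)^{4m+5}.
\]
\end{theorem}

So two walls already make the extremal number superquadratic. Moreover, there is no absolute constant $a$ such that $\exh(n,X)=O(n^2(\log n)^a)$ for all collapsible $X$, even among those that embed in $\mathbb R^3$. The upper bound is a case of the following general statement.

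\begin{theorem}\label{thm:upper}
If a $3$-graph $X$ collapses to a graph, then $\exh(n,X)=O\bigl(n^2(\log n)^{2h+3}\bigr)$, where $h$ is the depth of $X$ in the sense of Definition~\ref{def:depth}.
\end{theorem}

By Theorem~\ref{thm:main}, the linear dependence of this exponent on the depth is best possible up to a constant factor. We do not determine the exact power of $\log n$ for any $W_m$ with $m\ge2$.

The main new ingredient is the lower bound. It starts from B.~Janzer's construction of hypergraphs without tight cycles~\cite{Janzer}, in which many graphs of large girth are packed into $K_{n,n}$ and each of them is joined completely to its own small set of new vertices. We take this set to be an affine plane, and join each edge only to the points of one line. Every triangulated disc is then negatively curved, so it grows rapidly from one wall to the next and exhausts the plane. For Theorem~\ref{thm:upper} we follow the scheme of~\cite{Cores}, namely cleaning the links by a halving argument and then attaching discs in reverse order of collapse, and we carry it out at polylogarithmic codegree.

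\section{Preliminaries}\label{sec:prelim}

The \emph{shadow} $\partial H$ of a $3$-graph $H$ is the set of pairs contained in a triple of $H$. The \emph{codegree} of a pair is the number of triples containing it. The \emph{link} $H_v$ of a vertex $v$ is the graph with vertex set $\{u:uv\in\partial H\}$ and edge set $\{uw:uvw\in H\}$. The degree of $u$ in $H_v$ equals the codegree of $uv$.

\begin{definition}\label{def:depth}
The \emph{depth} of a $3$-graph $X$ is the least $h$ for which there is a partition $X=X_1\cup\dots\cup X_h$ with the following property: every $\tau\in X_j$ contains a pair $e_\tau$ that lies in no other triple of $X_1\cup\dots\cup X_j$.
\end{definition}

Given such a partition, we can collapse the triples of $X_h,X_{h-1},\dots,X_1$ in turn through the pairs $e_\tau$. Conversely, a sequence of collapses, read backwards, gives such a partition into single triples. Hence the depth is defined exactly when $X$ collapses to a graph.

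The lower bound will be deduced from the next theorem.

\begin{theorem}\label{thm:construction}
Let $m\ge2$ and $k=\lfloor m/2\rfloor$. Suppose that a prime $q$ and integers $g\ge4$ and $n$ satisfy
\begin{equation}\label{eq:parameters}
q^2<\left(\frac{g-2}{4}\right)^k\qquad\text{and}\qquad q^{2g}\le\frac n2 .
\end{equation}
Then there is a $3$-graph on at most $3n$ vertices with at least $qn^2/5$ triples that contains no homeomorph of $W_m$.
\end{theorem}

We use a bounded-degree version of the packing lemma in~\cite{Janzer}, proved by the same random argument.

\begin{lemma}\label{lem:packing}
Let $D\ge2$ and $g\ge4$ satisfy $D^g\le n/2$, and put $t=\lfloor n/D\rfloor$. Then $K_{n,n}$ has edge-disjoint subgraphs $G_1,\dots,G_t$ with at least $n^2/5$ edges in total, each with maximum degree at most $D$ and no cycle of length less than $g$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the parts of $K_{n,n}$. Take an edge-maximal spanning subgraph $G$ with maximum degree at most $D$ and no cycle of length less than $g$. If every vertex of $U$ has degree $D$, then $e(G)=Dn$. Otherwise fix $u\in U$ of smaller degree. By maximality, every vertex of $V$ with degree less than $D$ is within distance $g-2$ of $u$, so there are at most $D^g$ such vertices. In both cases $e(G)\ge D(n-D^g)\ge Dn/2$.

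Take $t$ independent copies of $G$, each obtained by permuting $U$ and $V$ uniformly at random. Since $t\ge n/(2D)$, a given edge of $K_{n,n}$ lies in some copy with probability at least
\[
1-\left(1-\frac D{2n}\right)^t\ge1-e^{-1/4}>\frac15 .
\]
Fix an outcome in which at least $n^2/5$ edges are covered, and keep each covered edge only in the first copy containing it.
\end{proof}

A homeomorph of $W_m$ need not be a subdivision of any prescribed triangulation. The following lemma extracts what all homeomorphs have in common.

\begin{lemma}\label{lem:floor}
Every homeomorph $Y$ of $W_m$ contains triangulated discs $\Delta_1\subseteq\Delta_2\subseteq\dots\subseteq\Delta_{m+1}$ such that, for $1\le j\le m$, each vertex $v$ of $\Delta_j$ is an interior vertex of $\Delta_{m+1}$, and each triple of $\Delta_{m+1}$ containing $v$ belongs to $\Delta_{j+1}$.
\end{lemma}

\begin{proof}
Identify the space of $Y$ with $W_m$ by a homeomorphism. Let $\Sigma$ be the union of the $m$ circles along which the walls meet the floor. Three sheets meet at each point of $\Sigma$, so no such point has a neighbourhood homeomorphic to the plane. Hence the interior of a triangle of $Y$ misses $\Sigma$, and lies in a single component of $W_m\setminus\Sigma$. These components are open, and the interiors of the triangles are dense in $W_m$. Therefore the closure of each component is a union of triangles of $Y$.

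For $1\le j\le m+1$, the disc $B_j=\{(x,0):|x|\le j\}$ is a union of such closures. Let $\Delta_j$ consist of the triangles contained in $B_j$; it is a triangulation of $B_j$. If $j\le m$, a vertex $v$ of $\Delta_j$ lies in the interior of the disc $B_{j+1}$, and so in the interior of $B_{m+1}$. A triangle of $\Delta_{m+1}$ containing $v$ has interior points in $B_{j+1}\setminus\Sigma$. The component containing these points lies in $B_{j+1}$, and therefore so does the whole triangle.
\end{proof}

We shall also use three standard facts. In a triangulated disc, the link of an interior vertex is a cycle. Any two triples of a triangulated disc are joined by a sequence of its triples in which consecutive members share a pair. Finally, a bipartite planar graph on $s$ vertices has at most $2s$ edges.

\section{Proof of Theorem~\ref{thm:construction}}\label{sec:construction}

Apply Lemma~\ref{lem:packing} with $D=q^2$ to obtain graphs $G_1,\dots,G_t$ between two sets $U$ and $V$ of size $n$. Let $\mathcal L$ be the family of the $q^2$ lines
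\[
\{(s,as+b):s\in\mathbb F_q\},\qquad a,b\in\mathbb F_q,
\]
in the plane $\mathbb F_q^2$. Each line has $q$ points, and two distinct lines share at most one point. By K\"onig's edge-colouring theorem, each $G_i$ has a proper edge-colouring $\ell_i:E(G_i)\to\mathcal L$. Put $Z=[t]\times\mathbb F_q^2$ and
\[
H=\bigl\{\{x,y,(i,p)\}:\ i\in[t],\ xy\in E(G_i),\ p\in\ell_i(xy)\bigr\}.
\]
We call $i$ the \emph{index} of the triple $\{x,y,(i,p)\}$. The $3$-graph $H$ is $3$-partite with parts $U,V,Z$. It has at most $2n+tq^2\le3n$ vertices and at least $qn^2/5$ triples.

\begin{claim}\label{clm:index}
Every triangulated disc in $H$ has at most $q^2$ vertices in $Z$.
\end{claim}

\begin{proof}
Two triples of $H$ that share a pair have the same index. This is clear if the pair meets $Z$, and otherwise it holds because the graphs $G_i$ are edge-disjoint. Hence all triples of a triangulated disc have a common index $i$, and the vertices of the disc in $Z$ belong to $\{i\}\times\mathbb F_q^2$.
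\end{proof}

\begin{claim}\label{clm:links}
Let $v$ be an interior vertex of a triangulated disc $\Delta\subseteq H$. If $v\in Z$, then $v$ has at least $g$ neighbours in $\Delta$, all in $U\cup V$. If $v\in U\cup V$, then $v$ has at least three neighbours in $\Delta$ that belong to $Z$.
\end{claim}

\begin{proof}
The neighbours of $v$ in $\Delta$ form a cycle in $H_v$. If $v=(i,p)\in Z$, then $H_v$ is a subgraph of $G_i$, so this cycle has at least $g$ vertices.

Now let $v\in U$; the case $v\in V$ is symmetric. The cycle alternates between $V$ and $Z$, so it is enough to show that $H_v$ has no $4$-cycle. Suppose that $y,z,y',z'$ is one, with $y,y'\in V$. Its four triples have the same index $i$, so $z=(i,p)$ and $z'=(i,p')$ for distinct points $p,p'$. Both points lie on both $\ell_i(vy)$ and $\ell_i(vy')$. These lines are distinct because $\ell_i$ is proper, which is a contradiction.
\end{proof}

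Suppose now that $H$ contains a homeomorph of $W_m$, and take the discs $\Delta_1,\dots,\Delta_{m+1}$ given by Lemma~\ref{lem:floor}. Let $z_j$ and $a_j$ be the numbers of vertices of $\Delta_j$ in $Z$ and in $U\cup V$, respectively.

\begin{claim}\label{clm:growth}
For $1\le j\le m$, we have $a_{j+1}\ge\frac{g-2}{2}z_j$ and $z_{j+1}\ge\frac12a_j$.
\end{claim}

\begin{proof}
Each vertex of $\Delta_j$ is interior to $\Delta_{m+1}$, and all its neighbours in $\Delta_{m+1}$ are vertices of $\Delta_{j+1}$. Consider the pairs of $\partial\Delta_{m+1}$ that join $V(\Delta_j)\cap Z$ to $V(\Delta_{j+1})\setminus Z$. They form a bipartite planar graph, which has at least $gz_j$ edges by Claim~\ref{clm:links}. Hence
\[
gz_j\le2(z_j+a_{j+1}).
\]
The same argument for the pairs joining $V(\Delta_j)\setminus Z$ to $V(\Delta_{j+1})\cap Z$ gives
\[
3a_j\le2(a_j+z_{j+1}).
\]
Rearranging proves both inequalities.
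\end{proof}

The disc $\Delta_1$ contains a triple, so $z_1\ge1$. By Claim~\ref{clm:growth}, we have $z_{j+2}\ge\frac{g-2}4z_j$ for $1\le j\le m-1$. Since $2k\le m$, we may apply this for $j=1,3,\dots,2k-1$, and \eqref{eq:parameters} yields
\[
z_{2k+1}\ge\left(\frac{g-2}{4}\right)^k>q^2 .
\]
This contradicts Claim~\ref{clm:index}. Thus $H$ contains no homeomorph of $W_m$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $X$ have $f$ triples and depth $h$. For $n\ge2$, set
\[
L=\log_2n,\qquad \varphi=\frac1{48L},\qquad \lambda=200L^2,\qquad K=12f(2\lambda)^{h+1},\qquad \delta=\frac K\varphi .
\]
Then $\delta=O\bigl((\log n)^{2h+3}\bigr)$. We show that every $n$-vertex $3$-graph $H$ with $|H|\ge\delta n^2$ contains a homeomorph of $X$.

\begin{claim}\label{clm:clean}
There is a nonempty $J\subseteq H$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
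\item Every pair in $\partial J$ has codegree at least $\delta$ in $J$.
\item Let $v$ be a vertex and $S$ a set of at most $K$ vertices. If $a,b\notin S$ lie in the same component of $J_v$, then $J_v-S$ contains a path from $a$ to $b$ of length at most $\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with $J=H$ and delete triples until both properties hold. Whenever a pair of $\partial J$ violates (i), delete all triples containing it. Each pair is treated at most once, so fewer than $\delta n^2/2\le|H|/2$ triples are deleted in this way.

Suppose that (i) holds, but (ii) fails for some $v,S,a,b$. Let $C$ be the component of $J_v$ containing $a$ and $b$. For $A\subseteq V(C)$, write $e(A)$ for the number of edges of $C$ inside $A$. Put $\rho=\lceil2L/\varphi\rceil+1$, so that $2\rho\le\lambda$ and $(1+\varphi)^{\rho-1}\ge n^2$.

Let $A_j$ be the ball of radius $j$ around $a$ in $C-S$. As $\delta>K$, we have $e(A_1)\ge1$. Since $e(A_\rho)<n^2$, there is some $j$ with $1\le j<\rho$ and $e(A_{j+1})\le(1+\varphi)e(A_j)$. At most $\varphi\,e(A_j)$ edges of $C-S$ leave this ball. Choose a ball around $b$ in the same way. The distance from $a$ to $b$ in $C-S$ exceeds $2\rho$, so the two balls are disjoint. One of them, say $A$, therefore satisfies $e(A)\le e(C)/2$.

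Let $c$ be the number of edges of $C$ between $A$ and $V(C)\setminus A$. We have $c\ge1$ because $C$ is connected. Also $c\le\varphi\,e(A)+K|A|$, and (i) gives
\[
K|A|=\varphi\delta|A|\le\varphi\bigl(2e(A)+c\bigr).
\]
It follows that $(1-\varphi)c\le3\varphi\,e(A)$, and so $c\le4\varphi\,e(A)$. Delete the $c$ triples formed by $v$ and these edges, and charge $4\varphi$ to $(v,uw)$ for each edge $uw$ of $C$ inside $A$.

When $(v,uw)$ is charged, the number of edges in the component of $J_v$ containing $uw$ is at least halved. Components never grow, so $(v,uw)$ is charged at most $\log_2(n^2)=2L$ times. There are $3|H|$ possible recipients of a charge. Hence deletions of this second kind remove at most $4\varphi\cdot2L\cdot3|H|=|H|/2$ triples, and the process ends with $J\ne\varnothing$.
\end{proof}

Fix such a $J$. From now on we consider subcomplexes $Y$ of the complex generated by $J$, allowing edges that lie in no triangle of $Y$. Call $Y$ \emph{coherent} if, for every vertex $v$ of $Y$, all neighbours of $v$ in $Y$ lie in one component of $J_v$.

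\begin{claim}\label{clm:disc}
Let $Y$ be coherent, and let $P=v_0v_1\dots v_p$ be a path in $Y$ with $p\ge2$. Suppose that $|V(Y)|+p\lambda\le K$. Then $J$ contains a triangulated disc $\Delta$ such that $\Delta\cap Y=P$ and $Y\cup\Delta$ is coherent. The boundary of $\Delta$ consists of $P$ and a path $P'$ of length at most $p\lambda$, and it contains every vertex of $\Delta$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:clean}(i), we can choose distinct vertices $a_1,\dots,a_p$ outside $Y$ with $v_{i-1}v_ia_i\in J$ for all $i$. Let $1\le i<p$. In $J_{v_i}$, the vertex $a_i$ is adjacent to $v_{i-1}$ and the vertex $a_{i+1}$ is adjacent to $v_{i+1}$. Since $Y$ is coherent, $a_i$ and $a_{i+1}$ lie in the same component of $J_{v_i}$.

For $i=1,\dots,p-1$ in turn, use Claim~\ref{clm:clean}(ii) to choose a path $Q_i$ from $a_i$ to $a_{i+1}$ in $J_{v_i}$, of length at most $\lambda$, whose interior avoids $Y$ and all vertices chosen so far. At each step we have to avoid at most $|V(Y)|+p\lambda\le K$ vertices.

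Let $\Delta$ consist of the triples $v_{i-1}v_ia_i$ for $1\le i\le p$, together with the triples $v_iuw$ for $1\le i<p$ and $uw\in E(Q_i)$. It is a triangulated disc bounded by $P$ and
\[
P'=v_0\,a_1\,Q_1\,a_2\cdots a_{p-1}\,Q_{p-1}\,a_p\,v_p ,
\]
and $P'$ has length at most $2+(p-1)\lambda\le p\lambda$. Every edge of $\Delta$ outside $P$ has an end outside $Y$, so $\Delta\cap Y=P$. The link in $\Delta$ of any of its vertices $v$ is a path in $J_v$. If $v\in P$, this path contains a neighbour of $v$ in $Y$. Thus $Y\cup\Delta$ is coherent.
\end{proof}

Fix a partition $X_1,\dots,X_h$ and pairs $e_\tau$ as in Definition~\ref{def:depth}. The pairs $e_\tau$ are distinct. Let $F$ be the set of all other pairs in $\partial X$. If $\tau\in X_j$, then each of its two sides other than $e_\tau$ either belongs to $F$ or equals $e_\sigma$ for some $\sigma\in X_1\cup\dots\cup X_{j-1}$.

Take a new vertex $o$, and form a complex $X^+$ from $X$ by adding the edges $ox$ for $x\in V(X)$ and the triangles $oxy$ for $xy\in F$. We can build $X^+$ from the star with centre $o$ by adding first the triangles $oxy$, and then the triples of $X_1,\dots,X_h$ in this order. Each step attaches one triangle along two edges that are already present, and its third edge is new.

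We imitate this construction in $J$. At every stage we keep a coherent complex $Y$ and a homeomorphism from the current part of $X^+$ onto $Y$, under which edges become paths and triangles become triangulated discs. To begin, choose a vertex $v$ with nonempty link, and join it to $|V(X)|$ vertices in one component of $J_v$. This is possible by Claim~\ref{clm:clean}(i), and the resulting star is coherent.

When a triangle is to be attached along $xy$ and $yz$, the images of these edges form a path $P$ of length at least two. Apply Claim~\ref{clm:disc} to $P$. A homeomorphism between boundary arcs of two discs extends to the discs. So our homeomorphism extends to one that maps the new triangle onto $\Delta$ and the new edge $xz$ onto $P'$.

It remains to check the size condition in Claim~\ref{clm:disc}. The image of an edge of $F$ has length at most $2\lambda$. By induction on $j$, the image of $e_\tau$ has length at most $(2\lambda)^{j+1}$ for $\tau\in X_j$. In particular, $p\lambda\le(2\lambda)^{h+1}$ at every step. Each vertex of $Y$ lies on the image of an edge, each such image has at most $2(2\lambda)^{h+1}$ vertices, and $X^+$ has at most $6f$ edges. Before any step, at most $6f-1$ of them have been embedded, so
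\[
|V(Y)|+p\lambda\le(6f-1)\cdot2(2\lambda)^{h+1}+(2\lambda)^{h+1}\le K .
\]
We can therefore embed all of $X^+$. The discs corresponding to the triples of $X$ form a homeomorph of $X$ in $H$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove the lower bound. Let $k=\lfloor m/2\rfloor$, let $n$ be large, and put
\[
N=\left\lfloor\frac n3\right\rfloor,\qquad g=\left\lfloor\frac{\ln N}{2k\ln\ln N}\right\rfloor,\qquad M=\left(\frac{g-2}4\right)^{k/2}.
\]
By Bertrand's postulate there is a prime $q$ with $M/4\le q<M$. Then $q^2<((g-2)/4)^k\le(\ln N)^k$, and hence
\[
q^{2g}\le\exp(kg\ln\ln N)\le\sqrt N\le N/2 .
\]
Thus \eqref{eq:parameters} holds with $N$ in place of $n$. Applying Theorem~\ref{thm:construction} and adding isolated vertices, we obtain
\[
\exh(n,W_m)\ge\frac{qN^2}5=\Omega\left(n^2\left(\frac{\log n}{\log\log n}\right)^{k/2}\right).
\]

For the upper bound we exhibit a triangulation of $W_m$ of small depth. Given disjoint triples $T=\{p_0,p_1,p_2\}$ and $T'=\{p'_0,p'_1,p'_2\}$, the \emph{band} from $T$ to $T'$ is the triangulated cylinder with \emph{inner} triples $p_sp_{s+1}p'_s$ and \emph{outer} triples $p_{s+1}p'_sp'_{s+1}$, where $s\in\mathbb Z_3$. Take disjoint $3$-sets $T_1,\dots,T_{m+1},T'_1,\dots,T'_m$. Let $X$ consist of the triple $T_1$ and, for each $j\in[m]$, the bands from $T_j$ to $T_{j+1}$ and from $T_j$ to $T'_j$. This is a triangulation of $W_m$ with $12m+1$ triples.

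Put $X_1=\{T_1\}$. For $j\in[m]$, let $X_{2j}$ and $X_{2j+1}$ consist, respectively, of the inner and the outer triples of the two bands from $T_j$. Assign any of its pairs to $T_1$, the pair $p_sp'_s$ to the inner triple $p_sp_{s+1}p'_s$, and the pair $p'_sp'_{s+1}$ to the outer triple $p_{s+1}p'_sp'_{s+1}$. Every other triple containing an assigned pair belongs to a later class. Hence $X$ has depth at most $2m+1$. As $W_m$ is contractible, the graph left after the collapses is a tree, so $X$ is collapsible. Theorem~\ref{thm:upper} now gives $\exh(n,W_m)=O\bigl(n^2(\log n)^{4m+5}\bigr)$. \qed

\end{document}
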